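\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\WW}{\mathcal W}
\newcommand{\YY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}

\title{Transversality in the quantum cohomology of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

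\section{Introduction}

The quantum cohomology of a homogeneous variety was constructed over an
arbitrary algebraically closed field by J.~Li and G.~Tian \cite{LT}; see also
\cite{FP}. Their invariants are the lengths of finite schemes of rational
curves meeting general translates of given subvarieties. For enumerative
geometry one wants to know whether such a scheme is non-empty, and whether it
is reduced. The first question is difficult even over $\mathbb C$. The second
is settled in characteristic zero by Kleiman's transversality theorem, but that
theorem fails in positive characteristic, already on Grassmannians \cite{Kl}.
In this note we answer both questions affirmatively for Grassmannians and
arbitrary subvarieties, as soon as the number of conditions at moving points
exceeds a constant. We also show that on flag varieties the second question
has a negative answer in every positive characteristic, even for Schubert
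varieties.

Let $K$ be an algebraically closed field, let $X=G/P$ be a projective
homogeneous variety over $K$ with $P$ reduced, and let $\Sigma=\mathbf P^1$.
For a curve class $B$, let $\Mor(\Sigma,B)$ be the scheme of morphisms
$\Sigma\to X$ of class $B$. Let $Y_1,\dots,Y_n$ and $Z_1,\dots,Z_m$ be closed
subvarieties of $X$ of positive codimension such that
\begin{equation}\label{dim}
\sum_{i=1}^n\codim Y_i+\sum_{j=1}^m\codim Z_j=c_1(X)\cdot B+\dim X+m .
\end{equation}
For general $z_i\in\Sigma$ and general $\sigma_i,\epsilon_j\in G$, the scheme
\begin{equation}\label{Lam}
\Lambda=\bigl\{(f,w_1,\dots,w_m)\in\Mor(\Sigma,B)\times\Sigma^m\bigm|
f(z_i)\in\sigma_iY_i,\ f(w_j)\in\epsilon_jZ_j\bigr\}
\end{equation}
is finite, and its length is the mixed invariant of
\cite[Definition-Theorem 0.1]{LT}. We call the $z_i$ fixed points and the
$w_j$ moving points. The invariants with $m=0$ are those of the small quantum
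ring. The invariants with $n=3$ are the usual genus zero Gromov--Witten
invariants with $m+3$ insertions, which define the big quantum product.

Our main result is the following.

\begin{theorem}\label{main}
Let $2\le a\le b$. There is a constant $m_0$, depending only on $a$ and $b$,
with the following property. Let $X$ be the Grassmannian of $b$-planes in
$K^{a+b}$; if $a=b$, assume $\chr K\ne2$. Let $n\ge3$, and let
$Y_1,\dots,Y_n,Z_1,\dots,Z_m\subset X$ be arbitrary subvarieties of positive
codimension satisfying \eqref{dim}. If at least $m_0$ of the $Z_j$ have
codimension at least two, then for general $z_i$, $\sigma_i$, $\epsilon_j$ the
scheme $\Lambda$ is non-empty and reduced.
\end{theorem}

There is no further restriction on the degree or on $n$, and $m_0$ does not
depend on the field or on the subvarieties. For Schubert varieties we obtain
the next statement.

\begin{corollary}\label{cor}
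Let $2\le a\le b$. Consider the invariants
$\langle\gamma_1,\dots,\gamma_k\rangle_d$, $k\ge3$, of the Grassmannian of
$b$-planes in $K^{a+b}$, where the $\gamma_i$ are Schubert classes of
codimension at least two and $\sum(\codim\gamma_i-1)=(a+b)d+ab-3$.
\begin{enumerate}
\item Over $\mathbb C$, only finitely many of these invariants are zero.
\item There is a number $p_0=p_0(a,b)$ such that, if $\chr K\ge p_0$, the
schemes $\Lambda$ of all these invariants are reduced.
\end{enumerate}
\end{corollary}

One might expect the Schubert problems on all flag varieties of type $A$ to be
reduced outside a fixed finite set of characteristics. This is false, and one
moving point is enough to show it.

\begin{theorem}\label{flag}
Let $r\ge1$ and let $X$ be the variety of complete flags in $K^{2r+1}$. There
are a class $B$ and Schubert varieties $Y_1,Y_2,Y_3,Z_1$, defined in the same
way over every field, for which the general scheme $\Lambda$ is
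\begin{equation}\label{binom}
\Spec K[w]\Big/\Bigl(\sum_{k=0}^r\binom rk c_kw^k\Bigr),
\qquad c_0,\dots,c_r\in K\ \text{general}.
\end{equation}
Thus the invariant is $r$. Suppose $\chr K=p>0$.
\begin{enumerate}
\item If $r=p^er'$ with $p\nmid r'$, then $\Lambda$ has $r'$ points, each of
multiplicity $p^e$. In particular, for $r=p$ there is only one solution.
\item If $r=q+1$ with $q=p^e>1$, then $\Lambda$ is reduced and the monodromy
group of the problem is $PGL_2(\mathbb F_q)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Take the product of the problem with $r=p$ and a problem from
Theorem~\ref{main} on $Gr(3,5)$. One obtains non-reduced problems on a single
homogeneous variety with arbitrarily many moving points. So in no positive
characteristic does Theorem~\ref{main} extend to all $G/P$.
\end{remark}

We now outline the proof of Theorem~\ref{main}. It is enough to exhibit one
solution of one problem \eqref{Lam} that has no first order deformation. A
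general rational curve in $X$ is an $a\times b$ matrix $f(z)$ of rational
functions. A subvariety of codimension $c$, met at a moving point $w$, imposes
$c-1$ linear conditions on the deformations of $f$. Which conditions these are
depends on the derivative $f'(w)$, and the derivatives at the many points $w_j$
cannot be chosen independently. This is the main difficulty.

We get around it by choosing the derivative before the curve. We first prove
that, in a suitable splitting of $f^*T_X$ and for an arithmetic progression of
degrees, the derivative of a general $f$ is a \emph{general} matrix of
polynomials of the given degrees. We may then specialize to a matrix whose
entries have prescribed zeros. We place these zeros at the moving points, in
such a way that all but a bounded number of the linear conditions say that a
single matrix entry vanishes at a point. The bounded system that remains is
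treated one equation at a time.

Much is known when there are no moving points. Sottile \cite{So} proved
transversality in every characteristic for simple Schubert conditions,
including quantum ones. For arbitrary Schubert conditions on Grassmannians it
was proved by Vakil \cite{Va} and Belkale \cite{Be1} in degree zero, and by
Belkale \cite{Be2} for $m=0$ in every degree. Hodges and Yin \cite{HY} have
recently proved it for all flag varieties of type $A$ in degree zero;
Theorem~\ref{flag} shows that their theorem has no analogue in big quantum
cohomology. With moving points, the closest results concern normal bundles.
Larson and Vogt \cite{LV} proved interpolation in projective space, which is
the case $a=1$ omitted above; there, exceptions of arbitrarily large degree
occur in characteristic two. Coskun, Larson and Vogt \cite{CLV} studied the
normal bundle of a general rational curve in a Grassmannian, which governs the
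case where the conditions are points. Non-reduced Severi varieties on toric
surfaces in positive characteristic were found by Tyomkin \cite{Ty}.

Some questions are left open. Our $m_0$ is explicit but exponential in $ab$.
We do not know whether Corollary~\ref{cor}(2) holds with $p_0=3$, or whether
Theorem~\ref{main} extends to every $G/P$ of Picard number one in large
characteristic.

The paper is organized as follows. In \S1 we reduce Theorem~\ref{main} to a
system of linear equations. In \S2 we study the derivative of a general
rational curve in a Grassmannian. In \S3 we solve the linear problem and prove
Theorem~\ref{main} and Corollary~\ref{cor}. Theorem~\ref{flag} is proved
in \S4.

\section{The linearized problem}

In this section we describe the tangent space of $\Lambda$ in terms of partial
fractions.

We first fix some conventions. Varieties are integral, and $G$ is a general
linear group. We put $Y_{n+j}=Z_j$ and denote all the marked points by
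$x_1,\dots,x_{n+m}$. An index $j$ is \emph{fixed} if $j\le n$, and
\emph{moving} otherwise. Let
\[
\II=\bigl\{(f,x,\sigma)\in\Mor(\Sigma,B)\times\Sigma^{n+m}\times G^{n+m}
\bigm| f(x_j)\in\sigma_jY_j\ \text{for all } j\bigr\}
\]
and let $\pi\colon\II\to S=\Sigma^n\times G^{n+m}$ be the projection. The
fibers of $\pi$ are the schemes $\Lambda$.

\begin{lemma}\label{inc}
Assume that $\Mor(\Sigma,B)$ is irreducible and that \eqref{dim} holds. Then
$\II$ is a variety of the same dimension as $S$, and every dense open subset of
$\II$ contains the general fiber of $\pi$. If some fiber of $\pi$ has a point
with zero tangent space, then the general fiber is non-empty and reduced.
\end{lemma}

\begin{proof}
Since $T_X$ is globally generated, $\Mor(\Sigma,B)$ is smooth of dimension
$c_1(X)\cdot B+\dim X$ \cite[Lemma 2.1]{LT}. The action map $G\times Y_j\to X$
is a Zariski locally trivial fibration with fiber $P\times Y_j$, and $\II$ is
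the pull-back of the product of these fibrations to
$\Mor(\Sigma,B)\times\Sigma^{n+m}$. So $\II$ is a variety, and
$\dim\II=\dim S$ by \eqref{dim}. A proper closed subset of $\II$ therefore does
not dominate $S$. Under the last hypothesis, $\pi$ is unramified on a dense
open subset of $\II$. This subset dominates $S$ and contains the general fiber.
\end{proof}

From now until the end of \S3, $X$ is the Grassmannian of $b$-planes in
$K^a\oplus K^b$, where $2\le a\le b$, and we write $\Mor_d$ for the scheme of
morphisms of degree $d$. It is smooth of dimension $(a+b)d+ab$. It is also
irreducible \cite{St}. Indeed, if $\mathcal E\subset\OO^{a+b}$ is a subbundle
with quotient $\mathcal Q$, then
$\Hom(\mathcal E,\mathcal Q)\to\Ext^1(\mathcal E,\mathcal E)$ is surjective.
Hence the subbundles isomorphic to the balanced bundle $\mathcal E_0$ are
dense, and they are parametrized by an open subset of
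$\Hom(\mathcal E_0,\OO^{a+b})$.

Let $V$ be the space of $a\times b$ matrices. Taking graphs identifies $V$ with
an open subset of $X$. The group $G$ contains the translations of $V$, and also
the group $L=GL_a\times GL_b$, which acts linearly on $V$ and $V^*$.

Let $z$ be the coordinate on $\Sigma$. Let $\PP_d$ be the smooth variety of
expressions
\begin{equation}\label{pf}
f(z)=f_0+\sum_{i=1}^d\frac{r_i}{z-t_i},
\end{equation}
where $f_0\in V$, the $t_i\in K$ are distinct, and each $r_i=u_iv_i^{T}$ is a
matrix of rank one, with $u_i\in K^a$ and $v_i\in K^b$. The pairs $(fy,y)$,
where $y$ is a local section of $\OO^b$ with $v_i\cdot y(t_i)=0$ for all $i$,
form a subbundle of $\OO^{a+b}$ of degree $-d$. This defines a morphism
$\PP_d\to\Mor_d$. Its differential takes a tangent vector
$(\dot f_0,\dot t_i,\dot r_i)$ to the vector field
\begin{equation}\label{xi}
\xi=\dot f_0+\sum_{i=1}^d\Bigl(\frac{\dot r_i}{z-t_i}
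+\frac{\dot t_i\,r_i}{(z-t_i)^2}\Bigr),
\qquad \dot r_i=\dot u_iv_i^T+u_i\dot v_i^T .
\end{equation}
The differential is injective, and $\dim\PP_d=(a+b)d+ab$. So the tangent space
of $\Mor_d$ at $f$ is exactly the space $W(f)$ of functions \eqref{xi}. Note
that $W(f)$ depends only on the points $t_i$ and the lines $Kr_i$.

For each $j$ we choose a translate of $Y_j$ having a smooth point in $V$, and
we let $C_j\subset V^*$ be its conormal space at that point. Then
$\dim C_j=\codim Y_j$, and \eqref{dim} becomes
\begin{equation}\label{dim2}
\sum_j\dim C_j=(a+b)d+ab+m .
\end{equation}

\begin{lemma}\label{crit}
Suppose there are $f\in\PP_d$, points $x_j\in K$ which are not poles of $f$,
and elements $g_j\in L$, such that the system
\begin{equation}\label{sys}
\varphi\bigl(\xi(x_j)+\omega_jf'(x_j)\bigr)=0
\qquad(\varphi\in g_jC_j,\ 1\le j\le n+m)
\end{equation}
has only the zero solution. Here the unknowns are $\xi\in W(f)$ and
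$\omega_j\in K$ for moving $j$, while $\omega_j=0$ for fixed $j$. Then the
general $\Lambda$ is non-empty and reduced.
\end{lemma}

\begin{proof}
Using $L$ and the translations of $V$, we find $\sigma_j\in G$ such that
$\sigma_jY_j$ is smooth at $f(x_j)$ with conormal space $g_jC_j$. Then
\eqref{sys} defines the tangent space at $(f,x,\sigma)$ of the fiber of $\pi$,
and Lemma~\ref{inc} applies.
\end{proof}

\section{Derivatives of rational curves in Grassmannians}

In this section we show that the derivative of a general $f\in\PP_d$ is subject
to no hidden constraint. For $a=b=1$ this would be the classical fact that the
Wronski map is dominant; see \cite{EH}, and \cite{Os} for positive
characteristic. We use the matrix fractions of linear systems theory
\cite{Ka}. The induction, which creates new poles with small residues, is in
the spirit of \cite{EG}.

Put $\delta=\max(1,b-a)$. Throughout this section we assume that
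\begin{equation}\label{prog}
d\ge b,\qquad d\equiv b\pmod\delta,\qquad \chr K\ne2\ \text{ if }a=b .
\end{equation}
Write $d=\mu_1+\dots+\mu_a=\nu_1+\dots+\nu_b$, where any two $\mu_k$, and any
two $\nu_l$, differ by at most one. A \emph{frame} for $f\in\PP_d$ is a pair of
polynomial matrices $A_1$, $A_2$, of sizes $a\times a$ and $b\times b$ and with
non-zero determinants, such that the $k$-th row of $A_1$ has degree at most
$\mu_k$, the $l$-th column of $A_2$ has degree at most $\nu_l$, and
\begin{equation}\label{frame}
A_1(t_i)u_i=0,\qquad v_i^TA_2(t_i)=0\qquad(1\le i\le d).
\end{equation}
Both determinants have degree at most $d$, so both are constant multiples of
$\prod(z-t_i)$.

Suppose that $\mu_k$ of the $u_i$ equal the $k$-th basis vector for each $k$,
and that $\nu_l$ of the $v_i$ equal the $l$-th basis vector for each $l$. Then
the linear conditions \eqref{frame} are independent, and there is a diagonal
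frame. Over the open subset of $\PP_d$ where the conditions are independent,
their solutions form a vector bundle of rank $a^2+b^2$. Let $\YY$ be the open
subset of this bundle consisting of frames. It is a smooth variety which
dominates $\PP_d$, and
\[
\dim\YY=(a+b)d+ab+a^2+b^2 .
\]
Let $\cS$ be the space of $a\times b$ polynomial matrices whose $(k,l)$ entry
has degree at most $\mu_k+\nu_l-2$. It has dimension $(a+b)d-ab$. Since
$f'=-\sum u_iv_i^T/(z-t_i)^2$, it follows from \eqref{frame} that $A_1f'A_2$
lies in $\cS$.

\begin{proposition}\label{dom}
Under the assumption \eqref{prog}, the morphism $\YY\to\cS$ taking
$(f,A_1,A_2)$ to $A_1f'A_2$ is dominant.
\end{proposition}

The differential of this morphism is controlled by a symmetric bilinear form,
which we study first. Given the $t_i$, $u_i$, $v_i$, let $H$ be the space of
tuples
\[
y=(p_i,q_i)_{1\le i\le d},\qquad p_i\in K^a,\quad q_i\in K^b,\quad
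p_i\cdot u_i=v_i\cdot q_i .
\]
It has dimension $d(a+b-1)$. We define
\begin{equation}\label{Theta}
D_{ij}(y)=p_i\cdot u_j-v_i\cdot q_j,\qquad
\Theta(y,y')=\sum_{i\ne j}\frac{D_{ij}(y)\,D_{ji}(y')}{(t_i-t_j)^2}.
\end{equation}

\begin{lemma}\label{rad}
Under the assumption \eqref{prog}, the radical of $\Theta$ has dimension at
most $ab$ for general $t_i$, $u_i$, $v_i$.
\end{lemma}

\begin{proof}
By semicontinuity it suffices to find one example for each $d$. Let $d=b$, and
take $v_1,\dots,v_b$ to be a basis of $K^b$. The numbers $v_i\cdot q_j$ with
$i\ne j$ can then be varied freely, keeping the $p_i$ fixed. So the $D_{ij}$
with $i\ne j$ are linearly independent, and $\Theta$ has rank $b(b-1)$. Its
radical has dimension $b(a+b-1)-b(b-1)=ab$.

We now pass from $d$ to $d+\delta$. Start with general data for $d$ and a
general $t_*\in K$. Since $d\ge a$, the matrix
\[
M=\sum_{i=1}^d\frac{u_iv_i^T}{(t_*-t_i)^2}
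\]
has rank $a$. Fix a non-zero $u\in K^a$. The space $U=M^{-1}(Ku)\subset K^b$
has dimension $b-a+1$, and on it $Mq=\ell(q)u$ for a non-zero linear form
$\ell$. For each of $\delta$ new indices $j$ we choose $v_j\in K^b$ as follows.
If $a<b$, the forms $\ell$ and $q\mapsto v_j\cdot q$ are to be a basis of
$U^*$. If $a=b$, the one new vector $v_j$ is to be non-zero on $U$.

For the new indices we set
\[
u_j=\kappa^2u,\qquad t_j=t_*+\kappa\zeta_j,\qquad
p_j=\kappa^{-1}\bar p_j,\qquad q_j=\kappa\,\bar q_j ,
\]
where the $\zeta_j$ are distinct constants and $\kappa$ is a parameter. The
variables $\bar p_j,\bar q_j$ satisfy $\bar p_j\cdot u=v_j\cdot\bar q_j$, which
does not involve $\kappa$. For $i$ old and $j$ new we have
\[
D_{ij}=-\kappa\,v_i\cdot\bar q_j+\kappa^2p_i\cdot u,\qquad
D_{ji}=\kappa^{-1}\bar p_j\cdot u_i-v_j\cdot q_i .
\]
For $i$ and $j$ both new we have $D_{ij}=\kappa\bar D_{ij}$, where
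$\bar D_{ij}=v_i\cdot(\bar q_i-\bar q_j)$. Hence the form \eqref{Theta} is
regular at $\kappa=0$. There it is the orthogonal sum of the old form and the
following form in the new variables:
\[
\bar\Theta(y,y')=-\sum_j\bigl(\bar p_j\cdot M\bar q'_j+\bar p'_j\cdot
M\bar q_j\bigr)+\sum_{i\ne j}
\frac{\bar D_{ij}(y)\,\bar D_{ji}(y')}{(\zeta_i-\zeta_j)^2}.
\]
It remains to show that $\bar\Theta$ is non-degenerate.

Let $y$ be in its radical. Pairing $y$ with the vectors $y'$ for which all
$\bar q_j'$ are zero, we get $M\bar q_j\in Ku$, that is, $\bar q_j\in U$. Next
we pair $y$ with the vectors $y'$ for which all $\bar q_j'$ lie in $U$. The
first sum becomes
\[
\sum_j\bigl((v_j\cdot\bar q_j)\,\ell(\bar q_j')
+(v_j\cdot\bar q'_j)\,\ell(\bar q_j)\bigr),
\]
so $\bar\Theta$ induces a form on $U^\delta$. If $a<b$, the functions
$v_j\cdot\bar q_j$, $\ell(\bar q_j)$ and $\bar D_{ij}$ ($i\ne j$) are
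coordinates on $U^\delta$, and in them this form is a sum of hyperbolic planes.
If $a=b$, it is the form $-2(v_j\cdot\bar q_j)\ell(\bar q'_j)$ on the line $U$.
In both cases it is non-degenerate, so all $\bar q_j$ vanish. Finally, pairing
with an arbitrary $y'$ gives $\bar p_j^{\,T}M=0$. As $M$ has rank $a$, we
conclude that $y=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dom}]
We have $\dim\YY-\dim\cS=(a+b)^2$. So it is enough to show that the kernel of
the differential at a general point has dimension at most $(a+b)^2$. Let
$(\xi,\dot A_1,\dot A_2)$ be in this kernel, with $\xi$ as in \eqref{xi}. Put
$g=A_1^{-1}\dot A_1$ and $h=\dot A_2A_2^{-1}$. Then
\begin{equation}\label{ker}
\xi'+gf'+f'h=0 .
\end{equation}

Since $\det A_1$ has degree exactly $d$, the matrix
$\operatorname{diag}(z^{-\mu_k})A_1$ is regular and invertible at infinity.
Hence $g$ is regular at infinity. Since $\det A_1$ has a simple zero at $t_i$,
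the matrix $A_1^{-1}$ has a simple pole there, whose residue has image
$\ker A_1(t_i)=Ku_i$. The same reasoning applies to $h$. We can therefore write
\[
g=g_0+\sum_i\frac{u_ip_i^T}{z-t_i},\qquad
h=h_0+\sum_i\frac{q_iv_i^T}{z-t_i}
\]
with constant matrices $g_0$ and $h_0$. The functions $\tr g$ and $\tr h$ are
the logarithmic variations of $\det A_1$ and $\det A_2$. Comparing their
residues gives
\begin{equation}\label{tr}
p_i\cdot u_i=-\dot t_i=v_i\cdot q_i .
\end{equation}
Thus $y=(p_i,q_i)$ lies in $H$.

The derivative $\xi'$ has no residues. Taking the residue of \eqref{ker} at
$t_i$, we obtain
\[
R_i:=\sum_{j\ne i}\frac{D_{ji}(y)\,u_jv_i^T-D_{ij}(y)\,u_iv_j^T}{(t_i-t_j)^2}=0 .
\]
Let $y'=(p'_i,q'_i)\in H$. Since $p'_i\cdot u_i=v_i\cdot q'_i$, there are
$b\times a$ matrices $N_i$ with $N_i^Tv_i=p_i'$ and $N_iu_i=q_i'$. Then
\[
0=\sum_i\tr(N_iR_i)=\sum_{i\ne j}
\frac{D_{ji}(y)\,p_i'\cdot u_j-D_{ij}(y)\,v_j\cdot q_i'}{(t_i-t_j)^2}
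=\Theta(y,y').
\]
So $y$ is in the radical of $\Theta$.

Finally, our tangent vector is determined by $(y,g_0,h_0,\dot f_0)$. Indeed, if
these vanish, then $\dot A_1=\dot A_2=0$, the $\dot t_i$ vanish by \eqref{tr},
and the $\dot r_i$ vanish by \eqref{ker}. By Lemma~\ref{rad}, the kernel has
dimension at most $ab+a^2+b^2+ab=(a+b)^2$.
\end{proof}

\section{The transversality theorem}

In this section we first solve the system \eqref{sys} with $f'$ replaced by a
polynomial matrix that we are free to choose. We then deduce
Theorem~\ref{main} with the help of Proposition~\ref{dom}.

We call the $N=ab$ positions in an $a\times b$ matrix \emph{cells}. Suppose
that for each cell $\alpha$ we are given an integer $e_\alpha\ge0$ and a monic
polynomial $Q_\alpha$, and that
\begin{equation}\label{hyp}
|e_\alpha-e_\beta|\le2,\qquad \deg Q_\alpha\le2b,\qquad
Q_\alpha=1\ \text{for at least one }\alpha .
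\end{equation}
Let $\cS$ be the space of polynomial matrices $s$ with
$\deg s_\alpha\le e_\alpha$. Let $\WW$ be the space of matrices $\eta$ with
entries
\[
\eta_\alpha=h_\alpha/Q_\alpha,\qquad h_\alpha\in K[z],\quad
\deg h_\alpha\le e_\alpha+2+\deg Q_\alpha .
\]
We put
\[
M_0=N\bigl(N2^{2N+1}+N(2b+3)+2\bigr),\qquad t_0=N(2b+3)+M_0N2^N,
\]
and $m_0=2^N(N2^N+1)\,t_0$.

\begin{proposition}\label{lin}
Let $n\ge3$, and let $C_1,\dots,C_{n+m}\subset V^*$ be non-zero subspaces with
$\sum\dim C_j=\dim\WW+m$. Assume that $\dim C_j\ge2$ for at least $m_0$ moving
indices $j$. Then there are $s\in\cS$, elements $g_j\in L$, and points
$x_j\in K$ which are not roots of any $Q_\alpha$, such that the system
\begin{equation}\label{sys2}
\varphi\bigl(\eta(x_j)+\omega_js(x_j)\bigr)=0
\qquad(\varphi\in g_jC_j,\ 1\le j\le n+m)
\end{equation}
has only the zero solution. Here $\eta\in\WW$, and $\omega_j=0$ for fixed $j$.
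\end{proposition}

We need two elementary facts about coordinate subspaces. For a set $I$ of
cells, let $C(I)\subset V^*$ be the span of the corresponding coordinates, and
let $\one_I\in\mathbb Z^N$ be the indicator vector of $I$. A \emph{translate}
of $I$ is its image under a permutation of the rows and a permutation of the
columns. These permutations belong to $L$ and act transitively on the cells. Let
$\mathbb T=(K^*)^N$ act on $V$ and $V^*$ by scaling each cell separately.

Given a set $\Gamma$ of cells, we call a set $I$ of the same size
\emph{admissible} if its Pl\"ucker coordinate does not vanish identically on
the orbit $L\cdot C(\Gamma)$. Translates of admissible sets are admissible. If
$I$ is admissible, then $C(I)$ lies in the closure of
$\mathbb T\cdot L\cdot C(\Gamma)$, as one sees by scaling the cells outside $I$
to zero. We call two distinct cells \emph{adjacent} if they lie in a common
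admissible set.

\begin{lemma}\label{cells}
Let $\Gamma$ be a set of $c\ge2$ cells.
\begin{enumerate}
\item Any two distinct cells are adjacent, or are both adjacent to a third.
\item The vectors $\one_{I\setminus\{\alpha\}}$, where $I$ is a translate of
$\Gamma$ and $\alpha\in I$, span $\mathbb Q^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $gC(\Gamma)$, for general $g\in L$, as the row space of a
$c\times N$ matrix. The admissible sets are exactly the sets of columns which
form a basis. Every cell lies in a translate of $\Gamma$, so no column is zero.
Two cells are adjacent if their columns are not proportional. As $c\ge2$, the
columns are not all proportional, and (1) follows.

Let $\rho\in\mathbb Q^N$ be orthogonal to all the vectors in (2). Taking
differences shows that $\rho$ is constant on each translate of $\Gamma$. Since
$c-1\ne0$, this constant is zero. The translates cover all the cells, so
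$\rho=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
Having only the zero solution is an open condition on the subspaces $g_jC_j$.
The closure of the orbit $L\cdot C_j$ contains a fixed point of the diagonal
torus of $L$. The weights of this torus on $V^*$ are distinct, so this fixed
point is a coordinate subspace. We may therefore assume that
$C_j=C(\Gamma_j)$ for all $j$.

Some set $\Gamma$ with at least two cells is equal to $\Gamma_j$ for at least
$(N2^N+1)t_0$ moving indices. The words admissible and adjacent will refer to
this $\Gamma$. Let $\mathcal A$ be the set of pairs $(I,I')$ in which $I$ is
admissible and $I'$ is obtained from $I$ by removing one cell. Put
\[
\lambda=\sum_\alpha(3+\deg Q_\alpha)=\dim\WW-\sum_\alpha e_\alpha,
\qquad t=\lambda+M_0|\mathcal A|\le t_0 .
\]
Among the moving indices with $\Gamma_j=\Gamma$ we single out $\lambda$
\emph{links} and $M_0|\mathcal A|$ \emph{switches}. These $t$ indices are
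called \emph{special}, and all other indices \emph{ordinary}. To every index
$j$ we shall attach a pair of sets $I_j\supset I'_j$. The set $I'_j$ will
record the entries of $\eta$ that are forced to vanish at $x_j$. All the points
$x_j$ will be distinct, and distinct from the roots of the $Q_\alpha$ and of
the polynomials $R_\alpha$ introduced below.

\smallskip
\emph{The ordinary indices.} A \emph{choice} for an ordinary index $j$ is a
pair $(I_j,I_j')$ in which $I_j$ is a translate of $\Gamma_j$, and $I'_j$ is
$I_j$ if $j$ is fixed, and $I_j$ minus one cell if $j$ is moving. We sort the
ordinary indices into at most $2^{N+1}$ classes, according to $\Gamma_j$ and to
whether they are fixed or moving. In each class we run cyclically through the
list of all choices, which has length at most $N2^N$.

By transitivity on the cells, a complete run contributes to $\sum\one_{I'_j}$ a
vector with equal entries. So any two entries of
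$\sum_{j\ \mathrm{ordinary}}\one_{I'_j}$ differ by at most $N2^{2N+1}$. Also,
in the moving class of $\Gamma$ every choice occurs at least $t$ times.

\smallskip
\emph{The links.} Choose the points $x_1,\dots,x_n$, and put
\[
F_\alpha=\prod_{j\ \mathrm{fixed},\ \alpha\in I'_j}(z-x_j).
\]
Choose monic polynomials $R_\alpha$ with $\deg R_\alpha=\deg F_\alpha$, which
are prime to each other, to all the $F_\beta$, and to all the $Q_\beta$. Let
\[
U_\alpha=\Bigl\{\frac{F_\alpha h}{R_\alpha Q_\alpha}\Bigm| h\in K[z],\
\deg h\le2+\deg Q_\alpha\Bigr\}.
\]
By \eqref{hyp}, the polynomials $R_\alpha Q_\alpha$ have no root common to all
of them. So a function lying in every $U_\alpha$ is a polynomial of degree at
most two. It vanishes at $x_1,\dots,x_n$, and hence is zero because $n\ge3$.

It follows from Lemma~\ref{cells}(1) that any non-zero element $(u_\alpha)$ of
$\bigoplus U_\alpha$ has $u_\alpha\ne u_\beta$ for some adjacent cells $\alpha$
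and $\beta$. Then $u_\alpha(x)\ne u_\beta(x)$ for general $x\in K$. Since
$\bigoplus U_\alpha$ has dimension $\lambda$, we can choose, for one link $j$
after another, a point $x_j$ and adjacent cells $\alpha_j,\beta_j$ such that
the $\lambda$ equations
\begin{equation}\label{link}
u_{\alpha_j}(x_j)=u_{\beta_j}(x_j)
\end{equation}
have only the zero solution in $\bigoplus U_\alpha$. We let $I_j$ be an
admissible set containing $\alpha_j$ and $\beta_j$, and put
$I'_j=I_j\setminus\{\alpha_j,\beta_j\}$.

\smallskip
\emph{The switches.} To begin with, we assign each pair in $\mathcal A$ to
exactly $M_0$ switches. Their contribution to $\sum\one_{I'_j}$ has equal
entries. Consider the vector
\[
\Delta=(e_\alpha)-\sum_{j=1}^{n+m}\one_{I_j'} .
\]
Its entries add up to zero, because
$\sum|I'_j|=\sum\dim C_j-m-\lambda=\sum e_\alpha$. Any two of them differ by at
most $N2^{2N+1}+\lambda+2\le M_0/N$. Hence $\sum|\Delta_\alpha|\le M_0$. By
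Lemma~\ref{cells}(1), $\Delta$ is a sum of at most $M_0$ vectors
$\one_{\{\alpha\}}-\one_{\{\beta\}}$ with $\alpha$ and $\beta$ adjacent.

For each of these summands we choose an admissible set $I$ containing $\alpha$
and $\beta$. We take a switch that has not been used yet and carries the pair
$(I,I\setminus\{\alpha\})$, and we change its pair to
$(I,I\setminus\{\beta\})$. After these changes we have
\begin{equation}\label{exact}
\#\{j\mid\alpha\in I_j'\}=e_\alpha\qquad\text{for every cell }\alpha .
\end{equation}
We also choose the points $x_j$ of the switches.

\smallskip
\emph{The system.} The points $x_j$ for ordinary moving $j$, and the elements
$g_j$ for special $j$, are still at our disposal. Put
\[
P_\alpha=\prod_{\substack{j\ \mathrm{ordinary\ and\ moving}\\ \alpha\in I'_j}}
(z-x_j),\qquad
S_\alpha=\prod_{j\ \mathrm{special},\ \alpha\in I'_j}(z-x_j),
\]
and define
\[
s^\circ_\alpha=R_\alpha S_\alpha,\qquad s_\alpha=P_\alpha s^\circ_\alpha .
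\]
By \eqref{exact}, $\deg s_\alpha=e_\alpha$, so $s\in\cS$. For a moving index
$j$, we have $s_\alpha(x_j)=0$ exactly when $\alpha\in I'_j$.

For ordinary $j$ we take $g_j$ with $g_jC_j=C(I_j)$. The equations \eqref{sys2}
for these $j$ say that $\eta_\alpha(x_j)=0$ for $\alpha\in I_j'$, and, if $j$
is moving, they determine $\omega_j$ from $\eta$. So
$\eta_\alpha=P_\alpha\eta^\circ_\alpha$, where $\eta^\circ$ lies in the space
$\WW^\circ$ of matrices with entries
\[
\eta^\circ_\alpha=F_\alpha h_\alpha/Q_\alpha,\qquad
\deg h_\alpha\le2+\deg Q_\alpha+\deg S_\alpha .
\]
Neither $\WW^\circ$ nor $s^\circ$ depends on the ordinary moving points. For
special $j$ let $\tau_j=(P_\alpha(x_j))_\alpha\in\mathbb T$, and let
$C'_j=\{\varphi\circ\tau_j\mid\varphi\in g_jC(\Gamma)\}$. The remaining
equations are
\begin{equation}\label{sys3}
\varphi\bigl(\eta^\circ(x_j)+\omega_js^\circ(x_j)\bigr)=0
\qquad(\varphi\in C'_j,\ j\text{ special}).
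\end{equation}

Consider \eqref{sys3} with $C(I_j)$ in place of $C'_j$. It then says first that
$S_\alpha$ divides $h_\alpha$, so that $u_\alpha=\eta^\circ_\alpha/s^\circ_\alpha$
lies in $U_\alpha$. It says further that $u_\alpha(x_j)=-\omega_j$ for
$\alpha\in I_j\setminus I_j'$. In particular \eqref{link} holds. Thus all the
$u_\alpha$ vanish, and so do $\eta^\circ$ and the $\omega_j$.

Since the sets $I_j$ are admissible, each $C(I_j)$ is in the closure of
$\mathbb T\cdot L\cdot C(\Gamma)$. Therefore \eqref{sys3} has only the zero
solution for all tuples $(\tau_j,g_j)$ in a dense open subset of
$(\mathbb T\times L)^t$.

It remains to show that $(\tau_j)$ sweeps out a dense subset of $\mathbb T^t$
as the ordinary moving points vary. By Lemma~\ref{cells}(2), there are $N$
choices $(I,I')$ in the moving class of $\Gamma$ whose vectors $\one_{I'}$ are
linearly independent over $\mathbb Q$. For the $k$-th of them we take $t$
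indices carrying it, and let $\psi_k$ be the product of the corresponding
factors $z-x_j$. We keep all the other points constant.

The values of a monic polynomial of degree $t$ at the $t$ special points can be
prescribed arbitrarily. For each special $j$, the element $\tau_j$ is a
constant times the image of $(\psi_1(x_j),\dots,\psi_N(x_j))$ under a
homomorphism $(K^*)^N\to\mathbb T$. The matrix of this homomorphism has the
vectors $\one_{I'}$ as its columns, so it is surjective. This proves the
density, and with it the proposition.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $d$ be the degree of $B$. By \eqref{dim2} we have $(a+b)d\ge m_0-ab$, so
$d\ge b$. Write $d=d'+d''$, where $d'$ satisfies \eqref{prog} and
$0\le d''<\delta$. Let $\mu_k$ and $\nu_l$ be the integers attached to $d'$ in
\S2. Choose distinct points $t_{d'+1},\dots,t_d$, and let $Q$ be the monic
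polynomial with these roots. We put
\[
e_{kl}=\mu_k+\nu_l-2,\qquad
Q_{kl}=\begin{cases}Q^2&\text{if }k=l=1,\\
Q&\text{if exactly one of $k$, $l$ is }1,\\
1&\text{otherwise.}\end{cases}
\]
Then \eqref{hyp} holds; here we use $a\ge2$. The space $\cS$ is the one in \S2,
and
\[
\dim\WW=(a+b)d'+ab+(a+b)d''=(a+b)d+ab .
\]
By \eqref{dim2}, Proposition~\ref{lin} applies to the conormal spaces $C_j$.
It gives points $x_j$ and elements $g_j$ such that \eqref{sys2} has only the
zero solution for one $s\in\cS$, and hence for general $s\in\cS$. By
Proposition~\ref{dom} we may take $s=A_1f'A_2$, where $f\in\PP_{d'}$ and
$(A_1,A_2)$ is a frame for $f$. We may also assume that the poles of $f$ avoid
the $x_j$ and the roots of $Q$, so that $A_1$ and $A_2$ are invertible at these
points.

We now add the $d''$ missing poles. For $i>d'$ define $u_i$ and $v_i$ by
requiring that $A_1(t_i)u_i$ and $A_2(t_i)^Tv_i$ be the first basis vectors.
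For $\kappa\ne0$ put
\[
f_\kappa=f+\kappa\sum_{i>d'}\frac{u_iv_i^T}{z-t_i}\in\PP_d .
\]
The space $W=W(f_\kappa)$ does not depend on $\kappa$. We claim that
$\xi\mapsto A_1\xi A_2$ is an isomorphism from $W$ to $\WW$.

By \eqref{xi} and \eqref{frame}, $A_1\xi A_2$ is regular at the poles of $f$.
For $i>d'$, all the entries of $A_1u_i$ and of $v_i^TA_2$ except the first
vanish at $t_i$. Hence $Q_{kl}(A_1\xi A_2)_{kl}$ is a polynomial. Since $\xi$
is regular at infinity, $(A_1\xi A_2)_{kl}$ has there a pole of order at most
$\mu_k+\nu_l=e_{kl}+2$. So the map takes $W$ into $\WW$. It is injective and
the dimensions agree, which proves the claim.

The transformation $\xi\mapsto A_1(x_j)\,\xi\,A_2(x_j)$ of $V$ belongs to $L$.
Therefore, for suitable $\tilde g_j\in L$, the system \eqref{sys2} is the value
at $\kappa=0$ of the system
\[
\varphi\bigl(\xi(x_j)+\omega_jf_\kappa'(x_j)\bigr)=0
\qquad(\varphi\in\tilde g_jC_j,\ 1\le j\le n+m)
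\]
in the unknowns $\xi\in W$ and $\omega_j$. The coefficients of this system are
polynomials in $\kappa$. So it has only the zero solution for general
$\kappa\ne0$, and Lemma~\ref{crit} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We take $n=3$ and $m=k-3$. Only finitely many of the invariants have $m<m_0$,
so (1) follows from Theorem~\ref{main}. For (2), it remains to consider each of
these finitely many problems. The morphism $\pi\colon\II\to S$ is defined over
$\mathbb Z$. By Kleiman's theorem in characteristic zero \cite{Kl}, its generic
fiber is \'etale, possibly empty. So $\pi$ is \'etale over a non-empty open
subset of the $\mathbb Z$-scheme $S$. This subset meets the fibers of $S$ over
all but finitely many primes, and these fibers are irreducible.
\end{proof}

\section{Inseparable problems on flag varieties}

In this section we prove Theorem~\ref{flag}. The problem is arranged so that
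the position $w$ of the moving point must be an $r$-fold eigenvalue of a
matrix. Multiple roots are what cause inseparability.

Let $X$ be the variety of complete flags $F_1\subset\dots\subset F_{2r+1}$ in
$K^{2r+1}$. Let $B$ be the class for which $F_k$ has Pl\"ucker degree $0$ when
$k$ is odd and degree $1$ when $k$ is even. A morphism of class $B$ consists of
a constant flag $F_1\subset F_3\subset\dots\subset F_{2r+1}$ and isomorphisms
\[
\phi_i\colon\Sigma\longrightarrow\mathbf P(F_{2i+1}/F_{2i-1}),\qquad
\phi_i(z)=F_{2i}(z)/F_{2i-1}\qquad(1\le i\le r).
\]
In particular $\Mor(\Sigma,B)$ is irreducible, and $c_1(X)\cdot B=2r$.

Let $H$ be a subspace of dimension $r$, and let $E'\subset E$ be subspaces of
dimensions $r$ and $r+1$. We use the Schubert varieties
\begin{align*}
\Omega(H)&=\{F\mid\dim(F_{2i}\cap H)\ge i\ \text{ for }1\le i\le r\},\\
\Omega(E',E)&=\{F\mid F_1\subset E',\ \dim(F_{2i}\cap E)\ge i+1\
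\text{ for }1\le i\le r\}.
\end{align*}
The first is given by the staircase partition $(r,r-1,\dots,1)$ and has
codimension $r(r+1)/2$. The second is a fibration over $\mathbf P(E')$ whose
fiber is given by the same partition for the subspace $E/F_1$. So it has
codimension $r+1+r(r+1)/2$.

We take the fixed points to be $\infty,0,1$, and impose the conditions
\begin{equation}\label{cond}
F(\infty)\in\Omega(E',E),\quad F(0)\in\Omega(H_0),\quad
F(1)\in\Omega(H_1),\quad F(w)\in\Omega(H_2).
\end{equation}
Both sides of \eqref{dim} equal $2r^2+3r+1$. The scheme $\Lambda$ depends only
on the subspaces. Accordingly, we now let $S$ be the variety of tuples
$(E'\subset E,H_0,H_1,H_2)$, and let $\II\to S$ be the scheme of solutions
$(F,w)$ of \eqref{cond}. It is a locally trivial fibration over
$\Mor(\Sigma,B)\times\Sigma$ whose fiber is a product of Schubert varieties.
So, as in Lemma~\ref{inc}, $\II$ is a variety and $\dim\II=\dim S$.

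Let $S^\circ\subset S$ be the open subset on which $K^{2r+1}=E\oplus H_0$, the
spaces $H_1$ and $H_2$ are the graphs of linear maps
$\gamma_1,\gamma_2\colon H_0\to E$, and the linear map
\[
\chi\colon E\longrightarrow K[t]_{\le r},\qquad
\chi(e)=\det\bigl(e\mid\gamma_2-t\gamma_1\bigr),
\]
is bijective. This map is defined up to a scalar. The set $S^\circ$ is not
empty: if $E=K[x]_{\le r}$, $H_0=K[x]_{<r}$, $\gamma_1$ is the inclusion and
$\gamma_2$ is multiplication by $x$, then $\chi(e)=\pm e(t)$. On $S^\circ$ the
map $\gamma_2-t\gamma_1$ is injective for every value of $t$, since the
polynomials $\chi(e)$ have no common root.

Let $\mathcal J\subset S^\circ\times\mathbf A^1$ be the hypersurface
\begin{equation}\label{J}
(t-w)^r\in\chi(E').
\end{equation}
For given $E,H_0,H_1,H_2$ and $w$, this is one linear condition on the
hyperplane $E'$. So $\mathcal J$ is a smooth variety.

\begin{proposition}\label{bir}
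Forgetting $F$ defines a birational map from $\II$ to $\mathcal J$ over $S$.
\end{proposition}

\begin{proof}
Let $\II^\circ\subset\II$ be the open subset of points over $S^\circ$ at which
$w\ne\infty$ and the images of $E,H_0,H_1,H_2$ in $K^{2r+1}/F_1$ are pairwise
complementary. Consider a point of $\II^\circ$ with values in any extension
field of $K$. We denote reduction modulo $F_1$ by a bar.

The map $\bar\gamma_1\colon H_0\to\bar E$ is an isomorphism. We use it to
identify $K^{2r+1}/F_1=\bar E\oplus H_0$ with $H_0\oplus H_0$, and we put
$T=\bar\gamma_1^{-1}\bar\gamma_2$. Then
\[
\bar E=\{(h,0)\},\quad\bar H_0=\{(0,h)\},\quad\bar H_1=\{(h,h)\},\quad
\bar H_2=\{(Th,h)\}.
\]
The space $\bar F_{2i+1}$ has dimension $2i$. By \eqref{cond} it meets each of
these four spaces in dimension at least $i$, and hence exactly $i$. Therefore
$\bar F_{2i+1}=N_i\oplus N_i$, where $N_0\subset N_1\subset\dots\subset N_r=H_0$
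is a complete flag stable under $T$.

Let $\theta_i$ be the eigenvalue of $T$ on $N_i/N_{i-1}$. The four subspaces
cut out the points $\infty,0,1,\theta_i$ on the line
$\mathbf P(\bar F_{2i+1}/\bar F_{2i-1})=\mathbf P^1$. By \eqref{cond}, these
points are the images of $\infty,0,1,w$ under $\phi_i$. So $\phi_i$ is the
identity and $\theta_i=w$ for every $i$.

A generator of $\chi(F_1)$ is proportional to
$\det(\bar\gamma_2-t\bar\gamma_1)$, and hence to $(t-w)^r$. Since
$F_1\subset E'$, this proves \eqref{J}. Moreover, $\gamma_2-w\gamma_1$ is
injective, so the kernel of $T-w$ has dimension at most one. Thus $T$ has a
single Jordan block, and
\begin{equation}\label{inv}
\begin{gathered}
F_1=\chi^{-1}\bigl\langle(t-w)^r\bigr\rangle,\qquad N_i=\ker(T-w)^i,\qquad
\bar F_{2i+1}=N_i\oplus N_i,\\
\bar F_{2i}(z)=\bar F_{2i-1}+\{(zh,h)\mid h\in N_i\}.
\end{gathered}
\end{equation}

Conversely, take a point of $\mathcal J$ with $w\ne0,1$, and define $F_1$ by
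\eqref{inv}. Then $\det(\bar\gamma_2-t\bar\gamma_1)$ is a non-zero multiple of
$(t-w)^r$, so $\bar\gamma_1$, $\bar\gamma_2$ and $\bar\gamma_2-\bar\gamma_1$
are invertible. The other formulas in \eqref{inv} then define a point of
$\II^\circ$. Hence $\II^\circ$ is non-empty and dominates $\mathcal J$. Applied
to the generic point of $\II$, the formulas \eqref{inv} show that $F$ is
defined over the function field of $\mathcal J$. So the two function fields are
equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flag}]
By Proposition~\ref{bir}, the general fibers of $\II$ and $\mathcal J$ over $S$
are isomorphic. Let $\varphi$ be a linear equation of the hyperplane
$\chi(E')$, which is a general hyperplane of $K[t]_{\le r}$. Put
$c_k=(-1)^k\varphi(t^{r-k})$. Then \eqref{J} reads
$\sum\binom rkc_kw^k=0$, which proves \eqref{binom}.

Let $r=qr'$, with $q=p^e$ and $p\nmid r'$. Since $(t-w)^r=(t^q-w^q)^{r'}$, the
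equation has the form $g(w^q)=0$, where
$g(y)=\sum_{k=0}^{r'}\binom{r'}kc_{qk}y^k$. The coefficient of $y$ in $g$ is
not zero, and the constant term is general. So $g$ has $r'$ simple roots, which
proves (1).

Let $r=q+1$ with $q=p^e>1$. The equation is
\[
c_0+c_1w+c_qw^q+c_{q+1}w^{q+1}=0 .
\]
It says that $\sigma(w^q)=w$ for a general $\sigma\in PGL_2$. The function
field of $S$ is a regular extension of the field generated by $\sigma$, so we
may compute the monodromy over $PGL_2$. Let $h^{(q)}$ denote the image of $h$
under the $q$-th power Frobenius. By Lang's theorem \cite{La}, the map
$h\mapsto\sigma=h\,(h^{(q)})^{-1}$ is a connected \'etale Galois cover of
$PGL_2$ with group $PGL_2(\mathbb F_q)$. The roots of the equation are the
$q+1$ points of $h(\mathbf P^1(\mathbb F_q))$. Since $PGL_2(\mathbb F_q)$ acts
faithfully on $\mathbf P^1(\mathbb F_q)$, it is the monodromy group. This
proves (2).
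\end{proof}

\end{document}
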